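\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{remark}
\newtheorem*{claimproof}{Proof}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\claimend}{{\hfill $\blacksquare$}}

\title{Zero-dimensional Polish spaces homeomorphic to their cubes\\ but not to their squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine where the Tarski cube property breaks down among Borel subsets of the Cantor space. We find a set which is both $F_\sigma$ and $G_\delta$ and is homeomorphic to its cube but not to its square. In fact, products of such sets represent every countable commutative semigroup, which improves a theorem of Trnkov\'a. Every such example has exactly one isolated point, and none is a finite Boolean combination of closed sets. Without isolated points, the $G_\delta$ sets still represent all countable commutative semigroups and all abelian groups of size at most continuum, and so do the $F_\sigma$ sets.
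\end{abstract}

\section{Introduction}

A topological space can be homeomorphic to its cube without being homeomorphic to its square. Trnkov\'a \cite{TrnkovaCMUC} found a connected metrizable example, and Orsatti and Rodin\`o \cite{OrsattiRodino} found examples among compact connected metrizable groups. A class containing no such space is said to have the \emph{Tarski cube property}. In dimension zero, Trnkov\'a established this property for countable metrizable spaces \cite{TrnkovaCMUC} and for closed subsets of the Cantor space \cite{TrnkovaPAMS}.

Counterexamples usually come from representations of semigroups. A commutative semigroup $(S,+)$ is \emph{representable} by a class of spaces if the class contains pairwise non-homeomorphic spaces $X_s$, $s\in S$, such that $X_s\times X_t$ is homeomorphic to $X_{s+t}$ for all $s,t\in S$. For $S=\Z/2\Z$, the space $X_1$ violates the cube property. In the memoir \cite{TrnkovaDiss}, Trnkov\'a represented every countable commutative semigroup by subsets of the Cantor space which are both $F_{\sigma\delta}$ and $G_{\delta\sigma}$.

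Thus the cube property holds for closed sets and fails at the third level of the Borel hierarchy. The remaining problem is whether it holds for $G_\delta$ sets or for $F_\sigma$ sets, that is, for zero-dimensional Polish spaces or for zero-dimensional $\sigma$-compact metrizable spaces. To our knowledge this has been open since \cite{TrnkovaDiss}. We show that the property fails already in the intersection of the two classes.

\begin{theorem}\label{Main}
Every countable commutative semigroup is representable by subsets of the Cantor space which are both $F_\sigma$ and $G_\delta$. In particular, some zero-dimensional $\sigma$-compact Polish space is homeomorphic to its cube but not to its square.
\end{theorem}

The proof makes essential use of an isolated point. A different construction works for \emph{crowded} spaces, that is, spaces without isolated points. For a commutative semigroup $S$, let $\mathcal P(S)$ be the semigroup of its nonempty subsets with the operation $T+T'=\{t+t' \,;\ t\in T,\ t'\in T'\}$. The singletons form a copy of $S$ in $\mathcal P(S)$.

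\begin{theorem}\label{Crowded}
For every countable commutative semigroup $S$, the semigroup $\mathcal P(S)$ is representable by crowded $G_\delta$ subsets of the Cantor space. It is also representable by crowded $F_\sigma$ subsets of the Cantor space.
\end{theorem}

\begin{corollary}\label{Groups}
An abelian group is representable by zero-dimensional Polish spaces if and only if its cardinality is at most $\mathfrak c$. The same holds for zero-dimensional $\sigma$-compact metrizable spaces.
\end{corollary}

Our last theorem shows that the complexity of the sets is optimal in both constructions.

\begin{theorem}\label{Sharp}
Let $X$ be a subset of the Cantor space which is both $F_\sigma$ and $G_\delta$. Suppose that $X$ is homeomorphic to $X^n$ for some $n\geq3$, but not to $X^2$. Then $X$ has exactly one isolated point, and $X$ is not a finite Boolean combination of closed subsets of the Cantor space.
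\end{theorem}

The usual way to represent semigroups is to take sums of infinite products of suitably independent spaces. This does not work here. A countable product of nonempty zero-dimensional Polish spaces with infinitely many non-compact factors is always homeomorphic to $\omega^\omega$, so it retains no information about its factors and is not $\sigma$-compact.

We use instead the method by which Dud\'ak and Vejnar \cite{DudakVejnar} obtained continuum many zero-dimensional compacta homeomorphic to their squares. They take a countable family of spaces closed under finite products, sum it with every member repeated infinitely often, and attach a remainder. The repetition makes the sum absorb products, while the family can still be recognized from open subsets. In Section \ref{SectionOne} such a sum absorbs all unwanted terms of a product. In Section \ref{SectionCrowded} we let different families accumulate at different points, and we combine this with a version of the inverse limit construction described in \cite[Section 1]{DudakVejnar}, whose idea is due to van Douwen. We also use Ketonen's theorem \cite{Ketonen} in Section \ref{SectionOne}, and Trnkov\'a's idea of passing through sets of integer-valued functions \cite{TrnkovaSF} in Section \ref{SectionCrowded}.

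Section 2 collects notation and basic facts. Theorem \ref{Main} is proved in Section \ref{SectionOne}, Theorem \ref{Crowded} and Corollary \ref{Groups} in Section \ref{SectionCrowded}, and Theorem \ref{Sharp} in Section \ref{SectionSharp}.

\section{Preliminaries}

From now on, all spaces are separable, metrizable and zero-dimensional. Equivalently, they embed into the Cantor space $C=2^\omega$. A subset of $C$ is $G_\delta$ if and only if it is Polish, and it is $F_\sigma$ if and only if it is $\sigma$-compact. Both properties are preserved by finite products and countable sums. Every nonempty crowded compact space is homeomorphic to $C$. We refer to \cite{Kechris} for these facts.

We write $\approx$ for homeomorphism, $\oplus$ for the topological sum, $1$ for the one-point space and $X'$ for the set of non-isolated points of $X$. The following statements are contained in \cite[Lemma 2.1 and Proposition 4.7]{DudakVejnar}. The second one is classical.

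\begin{lemma}\label{Isolated}
\begin{enumerate}[label=(\roman*),font=\textup,noitemsep]
\item If $X$ has infinitely many isolated points, then $X\approx X\oplus 1$.
\item If $X_1,X_2$ are infinite compact spaces with dense sets of isolated points, then every homeomorphism $X_1'\to X_2'$ extends to a homeomorphism $X_1\to X_2$.
\end{enumerate}
\end{lemma}

For a space $X$, let $X^{[1]}$ be the closed set of all points which have no compact neighbourhood in $X$. Put $X^{[0]}=X$ and $X^{[\alpha+1]}=(X^{[\alpha]})^{[1]}$, and take intersections at limit ordinals. If $U$ is open in $X$, then $U^{[\alpha]}=U\cap X^{[\alpha]}$.

\begin{lemma}\label{Leibniz}
Let $X$ and $Y$ be spaces.
\begin{enumerate}[label=(\roman*),font=\textup,noitemsep]
\item $(X\times Y)^{[n]}=\bigcup_{i+j=n}X^{[i]}\times Y^{[j]}$ for every $n\in\omega$.
\item $X^{[\alpha]}\times Y^{[1]}\subseteq (X\times Y)^{[\alpha+1]}$ for every ordinal $\alpha$.
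\item If $X$ is $\sigma$-compact and Polish, then $X^{[\alpha]}=\emptyset$ for some $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
A point of a product has a compact neighbourhood if and only if both of its coordinates do. This is (i) for $n=1$. If $F_1,\dots,F_k$ are closed subsets of a space, then $(\bigcup F_i)^{[1]}=\bigcup F_i^{[1]}$, so (i) follows by induction.

If $X^{[\alpha]}\times Y\subseteq (X\times Y)^{[\alpha]}$, then, the smaller set being closed,
\[ \big(X^{[\alpha+1]}\times Y\big)\cup\big(X^{[\alpha]}\times Y^{[1]}\big)=\big(X^{[\alpha]}\times Y\big)^{[1]}\subseteq (X\times Y)^{[\alpha+1]}. \]
By transfinite induction the assumed inclusion holds for every $\alpha$, and (ii) follows.

In (iii), the Baire theorem shows that every nonempty closed subspace of $X$ has a point with a compact neighbourhood in that subspace. So the sets $X^{[\alpha]}$ decrease strictly until they are empty.
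\end{proof}

We will use two fans,
\[ \Phi=\{\infty\}\cup(\omega\times\omega) \qquad\text{and}\qquad \Psi=\{\infty\}\cup(\omega\times\omega\times C). \]
In both, the complement of $\infty$ is open and has the product topology. The $n$-th basic neighbourhood of $\infty$ consists of $\infty$ and the points whose first coordinate is at least $n$. Both fans are $\sigma$-compact and Polish, $\Psi$ is crowded, and $\Phi^{[1]}=\Psi^{[1]}=\{\infty\}$.

\section{The case of one isolated point}\label{SectionOne}

Although compact spaces have the cube property, their sums are as complicated as possible. The following is the Stone dual of the main theorem of \cite{Ketonen}.

\begin{theorem}[Ketonen]\label{Ketonen}
For every countable commutative semigroup $S$ there are pairwise non-homeomorphic compact spaces $K_s$, $s\in S$, such that $K_s\oplus K_t\approx K_{s+t}$ for all $s,t\in S$.
\end{theorem}

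\begin{lemma}\label{DenseIsolated}
The spaces in Theorem \ref{Ketonen} can be chosen nonempty and with dense sets of isolated points.
\end{lemma}

\begin{proof}
Apply the theorem to $S$ with a new neutral element $e$ adjoined. For $s\in S$ we have $K_e\oplus K_s\approx K_s$ and $K_e\not\approx K_s$, so $K_s\neq\emptyset$.

Given a nonempty compact space $K$, let $(a_n)_{n\geq1}$ list a dense subset of $K$ with infinite repetitions, and put $K^+=(K\times\{0\})\cup\{(a_n,1/n)\,;\ n\geq1\}$. This is a compact space with a dense set of isolated points, and $(K^+)'\approx K$. By Lemma \ref{Isolated}(ii), $K^+\oplus L^+\approx M^+$ whenever $K\oplus L\approx M$. Hence the spaces $K_s^+$ are as required.
\end{proof}

Our plan is to turn sums into products by means of the identity
\[ (1\oplus Y)\times(1\oplus Z)\approx 1\oplus(Y\oplus Z)\oplus(Y\times Z). \]
The last term will be absorbed by a sum of products with infinite repetitions. We have to arrange that this sum does not hide the middle term.

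\begin{proof}[\textbf{Proof of Theorem \ref{Main}.}]
Let $K_s$, $s\in S$, be as in Lemma \ref{DenseIsolated} and put $Y_s=K_s\times\Psi$. Then $Y_s\oplus Y_t\approx Y_{s+t}$. Let $\mathcal J$ be the countable family of all products $Y_{s_1}\times\dots\times Y_{s_n}$ with $n\geq2$ and $s_1,\dots,s_n\in S$. Define
\[ J=\omega\times\bigoplus\mathcal J \qquad\text{and}\qquad X_s=1\oplus Y_s\oplus J. \]
Each $X_s$ is $\sigma$-compact and Polish. If $Z$ is a countable sum of spaces homeomorphic to members of $\mathcal J$, then $J\oplus Z\approx J$. Expanding $X_s\times X_t$, we obtain $1\oplus Y_s\oplus Y_t\oplus J\oplus Z$, where
\[ Z=J\oplus(Y_s\times Y_t)\oplus(Y_s\times J)\oplus(J\times Y_t)\oplus(J\times J) \]
is such a sum. Therefore $X_s\times X_t\approx 1\oplus Y_{s+t}\oplus J=X_{s+t}$.

It remains to recover $K_s$ from $X_s$. Consider the subspace $L=X_s^{[1]}\setminus X_s^{[2]}$. It misses the summand $1$ and meets $Y_s$ in $K_s\times\{\infty\}$. By Lemma \ref{Leibniz}(i), it meets a summand $K_{s_1}\times\dots\times K_{s_n}\times\Psi^n$ of $J$ in the set of points having exactly one $\Psi$-coordinate equal to $\infty$. Since $n\geq2$, each of these points has another $\Psi$-coordinate, which lies in the crowded set $\Psi\setminus\{\infty\}$. Thus $L\cap J$ is crowded. Consequently, the closure in $L$ of the set of isolated points of $L$ is $K_s\times\{\infty\}$. So $X_s\approx X_t$ implies $K_s\approx K_t$, and hence $s=t$.
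\end{proof}

Note that $X_s^{[\omega]}=\emptyset$. We will see in Section \ref{SectionSharp} that $\omega$ cannot be replaced by a finite number.

\section{The crowded case}\label{SectionCrowded}

Let $\Lambda$ be the additive semigroup of all continuous functions $\lambda\colon 2^\omega\to\omega$ which are not identically zero. It is countable. We will construct spaces $G_\lambda$, $\lambda\in\Lambda$, with $G_\lambda\times G_\mu\approx G_{\lambda+\mu}$. Each $G_\lambda$ will have one distinguished point, and $\lambda$ will be determined by the open sets accumulating at that point. Sums of the spaces $G_\lambda$ will then represent $\mathcal P(\Lambda)$.

This is sufficient by the following variant of Trnkov\'a's embedding theorem \cite{TrnkovaSF}. We include a proof, since we need this particular semigroup $\Lambda$.

\begin{lemma}\label{Algebra}
For every countable commutative semigroup $S$ there are pairwise disjoint nonempty sets $F_s\subseteq\Lambda$, $s\in S$, such that $F_s+F_t=F_{s+t}$ for all $s,t\in S$.
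\end{lemma}

\begin{proof}
Adjoin to $S$ a new absorbing element $z$ and then a new neutral element $0$. Call the resulting monoid $\overline S$. Let $(\lambda_n,s_n,t_n)_{n\in\omega}$ list the set $\Lambda\times(S\cup\{z\})^2$ with infinite repetitions. We construct monoids $\Gamma_0\subseteq\Gamma_1\subseteq\dots\subseteq\Lambda\cup\{0\}$ and monoid homomorphisms $\varphi_n\colon\Gamma_n\to\overline S$, each extending the previous one. The members of $\Gamma_n$ will depend only on the coordinates $0,\dots,n-1$.

Let $\Gamma_0$ consist of the constant functions, and let $\varphi_0$ map the nonzero ones to $z$. At step $n$, write $(\lambda,s,t)=(\lambda_n,s_n,t_n)$. We change nothing unless $\lambda\in\Gamma_n$ and $\varphi_n(\lambda)=s+t$. In that case, for $i\in\{0,1\}$, let $\mu_i$ be equal to $\lambda$ on $\{x\,;\ x(n)=i\}$ and to $0$ elsewhere. Let $\Gamma_{n+1}$ be generated by $\Gamma_n$, $\mu_0$ and $\mu_1$, and put
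\[ \varphi_{n+1}(\gamma+a\mu_0+b\mu_1)=\varphi_n(\gamma)+as+bt \qquad (\gamma\in\Gamma_n,\ a,b\in\omega). \]
To see that this is well defined, suppose that $\gamma+a\mu_0+b\mu_1=\gamma'+a'\mu_0+b'\mu_1$, where without loss of generality $e:=a-a'\geq0$. The functions $\gamma,\gamma',\lambda$ do not depend on the coordinate $n$. Hence $\gamma+a\lambda=\gamma'+a'\lambda$ and $\gamma+b\lambda=\gamma'+b'\lambda$. As $\lambda\neq0$, we get $\gamma'=\gamma+e\lambda$ and $b-b'=e$. Thus
\[ \varphi_n(\gamma')+a's+b't=\varphi_n(\gamma)+e(s+t)+a's+b't=\varphi_n(\gamma)+as+bt. \]

Let $\varphi=\bigcup_n\varphi_n$ and $F_s=\varphi^{-1}(s)$ for $s\in S$. Clearly $F_s+F_t\subseteq F_{s+t}$. By the construction, whenever $\varphi(\lambda)=s+t$ with $s,t\in S\cup\{z\}$, we can write $\lambda=\mu_0+\mu_1$ with $\varphi(\mu_0)=s$ and $\varphi(\mu_1)=t$. This gives the opposite inclusion. It also gives $F_s\neq\emptyset$, because $\varphi(1)=z=s+z$.
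\end{proof}

We treat both parts of Theorem \ref{Crowded} at once. Put $\Theta=\omega^\omega$ in the \emph{Polish case} and $\Theta=\Q$ in the \emph{$\sigma$-compact case}. No point of $\Theta$ has a compact neighbourhood. Fix $\theta\in\Theta$. For $m\geq1$, let $a_m=(\infty,\dots,\infty)\in\Phi^m$ and
\[ A_m=\big(\Phi^m\times\{\theta\}\big)\cup\big(\{a_m\}\times\Theta\big)\subseteq\Phi^m\times\Theta . \]
We regard $\Phi^m$ as a closed subspace of $A_m$. The space $A_m$ is Polish or $\sigma$-compact, according to the case.

We need to count the factors $A_m$ in a product by topological means. For a space $X$, let $W=W(X)$ be the closure of $X\setminus X^{[1]}$, let $\partial W$ be its boundary in $X$, and put $W_n=W^{[n]}\setminus W^{[n+1]}$. For $m,k\geq1$, call $x\in X$ an \emph{$(m,k)$-point} if the following conditions hold:
\begin{enumerate}[label=(\arabic*),noitemsep]
\item $x\in W_{km}$;
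\item $km-k$ is the largest $n\in\omega$ such that $x\in\overline{W_n\setminus\partial W}$;
\item $m$ is the least $n\in\omega$ such that $x\in\overline{W_n\cap\partial W}$.
\end{enumerate}
These notions are preserved by homeomorphisms. They are also \emph{local}: for points of an open subspace, it does not matter whether we evaluate them in the subspace or in $X$. Observe that $W(X\times Y)=W(X)\times W(Y)$.

\begin{lemma}\label{Counting}
Let $P=C\times A_{m_1}\times\dots\times A_{m_p}$, where $p\geq0$. Then $P$ contains an $(m,k)$-point if and only if $m_j=m$ for at least $k$ indices $j$. Moreover, $W(P)^{[n]}\neq\emptyset$ for $n=m_1+\dots+m_p$.
\end{lemma}

\begin{proof}
The points of $A_m$ with a compact neighbourhood are the points of $(\Phi\setminus\{\infty\})^m$. So $W(A_m)=\Phi^m$, and the boundary of this set in $A_m$ is $\{a_m\}$. It follows that
\[ W=W(P)=C\times\Phi^{m_1}\times\dots\times\Phi^{m_p}. \]
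The $\Phi$-coordinates of $W$ form $p$ blocks of sizes $m_1,\dots,m_p$. For $x\in W$, let $N(x)$ be the set of those $\Phi$-coordinates at which $x$ equals $\infty$. By Lemma \ref{Leibniz}(i), $x\in W_n$ if and only if $|N(x)|=n$. This proves the last assertion. Further, $x\in\partial W$ if and only if $N(x)$ contains a whole block.

All $y\in W$ close enough to $x$ satisfy $N(y)\subseteq N(x)$. Conversely, every subset of $N(x)$ equals $N(y)$ for points $y\in W$ arbitrarily close to $x$. Let $b$ be the number of blocks contained in $N(x)$. Then the largest $n$ in (2) is $|N(x)|-b$. The least $n$ in (3) exists exactly when $b\geq1$, and it is the size of a smallest block contained in $N(x)$.

So $x$ is an $(m,k)$-point if and only if $N(x)$ has $km$ elements and contains exactly $k$ blocks, the smallest of which has size $m$. This happens if and only if $N(x)$ is a union of $k$ blocks of size $m$.
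\end{proof}

For a point $x$ of a space $X$ and for $m\geq1$, define
\[ r_m(x)=\sup\big\{k\geq1\,;\ x \text{ is in the closure of the set of $(m,k)$-points of } X\big\}, \]
where $\sup\emptyset=0$, and let $r(x)=(r_m(x))_{m\geq1}$. We call $x$ \emph{distinguished} if it is an isolated point of the set $\{y\in X\,;\ r(y)=r(x)\}$. Both notions are local and are preserved by homeomorphisms.

We now construct the spaces. Fix a dense sequence $(d_m)_{m\geq1}$ in $2^\omega$. For $v\in2^{<\omega}$, let
\[ I_v=\{m\geq1\,;\ d_m\text{ extends }v\}. \]
Then $I_v$ is infinite, and it is the disjoint union of $I_{v0}$ and $I_{v1}$. For a finite set $E$ of positive integers, put $P_E=C\times\prod_{m\in E}A_m$. Let $U_v$ be the sum of countably infinitely many copies of $P_E$ for each finite $E\subseteq I_v$, including $E=\emptyset$. We call these copies \emph{cells of type $E$}. Let $B_v=U_v\cup\{\infty_v\}$, where the cells are clopen and the basic neighbourhoods of $\infty_v$ are the complements of finite unions of cells. Then $U_v$ is dense in $B_v$, and $B_v$ is Polish or $\sigma$-compact, according to the case.

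The product of a cell of type $E_0$ in $U_{v0}$ and a cell of type $E_1$ in $U_{v1}$ is homeomorphic to $P_{E_0\cup E_1}$. Every finite subset of $I_v$ arises in this way from countably infinitely many pairs of cells. Hence there is a homeomorphism $g_v\colon U_{v0}\times U_{v1}\to U_v$ which maps products of cells onto cells. Extend it to
\[ g_v\colon B_{v0}\times B_{v1}\to B_v \]
by sending all remaining points to $\infty_v$. The extension is continuous, since the preimage of each cell is a clopen set on which $g_v$ is continuous. Define
\[ H_v=\Big\{(x_w)\in\prod_{w\supseteq v}B_w\,;\ x_w=g_w(x_{w0},x_{w1})\text{ for all }w\supseteq v\Big\}. \]
This is a closed subset of the product. Let $R_v=\{x\in H_v\,;\ x_v\in U_v\}$, and let $o_v=(\infty_w)_{w\supseteq v}\in H_v$. We record three properties.
\begin{enumerate}[label=(\alph*)]
\item Omitting the coordinate $x_v$ identifies $H_v$ homeomorphically with $H_{v0}\times H_{v1}$. Under this identification, $R_v=R_{v0}\times R_{v1}$ and $o_v=(o_{v0},o_{v1})$.
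\item The map $x\mapsto x_v$ is a homeomorphism of the open set $R_v$ onto $U_v$. Indeed, a value $x_v\in U_v$ determines all the other coordinates continuously, through the inverses of the homeomorphisms $g_w\colon U_{w0}\times U_{w1}\to U_w$.
\item The sets $\{x\in H_v\,;\ x_w\in V_w\text{ for all }w\supseteq v\text{ of length }n\}$, where $n\geq|v|$ and each $V_w$ is open in $B_w$, form a base of $H_v$. Indeed, the coordinates at shorter sequences are continuous functions of those at length $n$.
\end{enumerate}
In the Polish case, put $G_v=H_v$. In the $\sigma$-compact case, use (a) to define
\[ G_v=\bigcup_{n\geq|v|}\ \prod_{w\supseteq v,\ |w|=n}\big(R_w\cup\{o_w\}\big)\subseteq H_v. \]
This union is increasing by (a) and $\sigma$-compact by (b). In both cases $G_v$ contains $R_v\cup\{o_v\}$, and (a)--(c) hold with $G$ in place of $H$.

Let $\lambda\in\Lambda$. For all large $n$, the value $\lambda(x)$ depends only on the restriction $w$ of $x$ to $n$, and we denote it by $\lambda(w)$. For such an $n$, let $w_1,\dots,w_p$ be a list in which every $w\in2^n$ occurs exactly $\lambda(w)$ times. Put
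\[ G_\lambda=G_{w_1}\times\dots\times G_{w_p}. \]
By (a), the spaces obtained for different $n$ are naturally identified. In particular,
\begin{equation}\label{Product}
G_\lambda\times G_\mu\approx G_{\lambda+\mu}\qquad\text{for all }\lambda,\mu\in\Lambda .
\end{equation}

\begin{proposition}\label{Spectrum}
For every $\lambda\in\Lambda$, the space $G_\lambda$ is crowded and has exactly one distinguished point $o$. This point satisfies $r_m(o)=\lambda(d_m)$ for every $m\geq1$.
\end{proposition}

\begin{proof}
For $n$ and $w_1,\dots,w_p$ as above, let $q_n\colon G_\lambda\to B_{w_1}\times\dots\times B_{w_p}$ act on the $j$-th factor by $x\mapsto x_{w_j}$. By (a), the open set $R=R_{w_1}\times\dots\times R_{w_p}$ and the point $o=(o_{w_1},\dots,o_{w_p})$ do not depend on $n$. By (b), $q_n$ identifies $R$ with $U_{w_1}\times\dots\times U_{w_p}$. By (c), the \emph{boxes} $q_n^{-1}(V_1\times\dots\times V_p)$, where $n$ is large and each $V_j$ is nonempty and open in $B_{w_j}$, form a base of $G_\lambda$. Every box meets $R$, so $R$ is dense. As $R$ is crowded, so is $G_\lambda$.

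\begin{claim}\label{InR}
Every $(m,k)$-point of $G_\lambda$ belongs to $R$.
\end{claim}

\begin{claimproof}
Let $W=W(G_\lambda)$ and $x\in W\setminus R$. By condition (1), it suffices to show that $x\in W^{[l]}$ for every $l\in\omega$. Let $V=q_n^{-1}(V_1\times\dots\times V_p)$ be a box containing $x$. The points with a compact neighbourhood form an open set which meets $V$. Since $R$ is dense, one of them, say $y=(y_1,\dots,y_p)$, lies in $V\cap R$. Then $y_i\in V_i\cap W(U_{w_i})$ for each $i$.

As $x\notin R$, there is $j$ such that the $j$-th coordinate of $q_n(x)$ is $\infty_{w_j}$. Hence $V_j$ contains a cell of type $\{m'\}$ for some $m'\geq l$. By Lemma \ref{Counting}, this cell contains a point of $W(U_{w_j})^{[l]}$. Replace $y_j$ by that point. By Lemma \ref{Leibniz}(i) and locality, we obtain a point of $V\cap W^{[l]}$. Since $V$ was arbitrary and $W^{[l]}$ is closed, $x\in W^{[l]}$. \claimend
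\end{claimproof}

The set $R$ is the sum of the products $Q_1\times\dots\times Q_p$, where $Q_j$ is a cell of $U_{w_j}$. If $Q_j$ has type $E_j$, then this product is a space of the form considered in Lemma \ref{Counting}, and the number of its factors $A_m$ is
\begin{equation}\label{Number}
|\{j\,;\ m\in E_j\}|\leq|\{j\,;\ m\in I_{w_j}\}|=\lambda(d_m).
\end{equation}
By Lemma \ref{Counting} and Claim \ref{InR}, we have $r_m\leq\lambda(d_m)$ everywhere on $G_\lambda$. Every box around $o$ contains a product of cells with $E_j=\{m\}\cap I_{w_j}$ for all $j$, and for this product equality holds in \eqref{Number}. Therefore $r_m(o)=\lambda(d_m)$.

Now let $x\neq o$. For some $n$ and $j$, the $j$-th coordinate of $q_n(x)$ lies in a cell $Q$, say of type $E$. Let $O$ be the set of all $y\in G_\lambda$ for which the $j$-th coordinate of $q_n(y)$ lies in $Q$. This is an open neighbourhood of $x$. Choose $m\in I_{w_j}\setminus E$. For every product of cells meeting $O$, the inequality in \eqref{Number} is strict. Using Lemma \ref{Counting} and Claim \ref{InR} again, we get $r_m(x)<\lambda(d_m)$. Thus $r(x)\neq r(o)$ for all $x\neq o$, and so $o$ is distinguished.

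Finally, (b) gives $O\approx Q\times\prod_{i\neq j}G_{w_i}$, so $O\approx C\times Z$ for some space $Z$. Since $C$ is homogeneous, $r$ is constant on each set $C\times\{z\}$. Hence $x$ is not distinguished.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{Crowded}.}]
For a nonempty set $F\subseteq\Lambda$, let
\[ X(F)=\omega\times\bigoplus_{\lambda\in F}G_\lambda . \]
This space is crowded, and it is Polish or $\sigma$-compact, according to the case. By \eqref{Product}, the space $X(F)\times X(F')$ is a sum in which $G_\nu$ occurs countably infinitely often for each $\nu\in F+F'$, and which has no other summands. So $X(F)\times X(F')\approx X(F+F')$.

By Proposition \ref{Spectrum}, the values of $r$ at the distinguished points of $X(F)$ are exactly the sequences $(\lambda(d_m))_{m\geq1}$ with $\lambda\in F$. A continuous function is determined by its values on a dense set. Hence $X(F)\approx X(F')$ implies $F=F'$, and $\mathcal P(\Lambda)$ is representable. By Lemma \ref{Algebra}, the map $T\mapsto\bigcup_{s\in T}F_s$ embeds $\mathcal P(S)$ into $\mathcal P(\Lambda)$.
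\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{Groups}.}]
The condition is necessary because $C$ has only $\mathfrak c$ Borel subsets.

Conversely, an abelian group of cardinality at most $\mathfrak c$ embeds into a divisible one, which is a direct sum of at most $\mathfrak c$ copies of $\Q$ and of each Pr\"ufer group \cite[Chapter IV]{Fuchs}. Let $D=\Q\times\Q/\Z$. The group $D^\omega$ is divisible, and its torsion-free rank and all its $p$-ranks equal $\mathfrak c$. So the given group embeds into $D^\omega$.

Let $S=\bigcup_{n\geq1}D^n$, where two sequences are added by cutting the longer one to the length of the shorter one and then adding coordinatewise. This is a countable commutative semigroup. Sending each element of $D^\omega$ to the set of its nonempty finite initial segments embeds $D^\omega$ into $\mathcal P(S)$. Now apply Theorem \ref{Crowded}.
\end{proof}

\begin{question}
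Is every commutative semigroup of cardinality $\aleph_1$ representable by zero-dimensional Polish spaces?
\end{question}

\section{Sharpness of the results}\label{SectionSharp}

Call a space \emph{$C$-divisible} if it is homeomorphic to $C\times Z$ for some space $Z$. Such a space $X$ satisfies $X\approx C\times X$.

\begin{lemma}\label{LocalGlobal}
If every point of $X$ has a $C$-divisible open neighbourhood, then $X$ is $C$-divisible.
\end{lemma}

\begin{proof}
Countable sums of $C$-divisible spaces are $C$-divisible. An open subset of $C\times Z$ is a countable union of clopen rectangles. These can be made pairwise disjoint, because the difference of two clopen rectangles is a disjoint union of two clopen rectangles. Thus open subsets of $C$-divisible spaces are $C$-divisible. It remains to partition $X$ into countably many clopen sets, each contained in a $C$-divisible open set.
\end{proof}

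\begin{lemma}\label{Divisible}
Let $X$ be a $\sigma$-compact Polish space. If $X\approx X\times Y$ for some crowded space $Y$, then $X$ is $C$-divisible.
\end{lemma}

\begin{proof}
For a space $Z$, let $\Delta(Z)$ be the set of points having no $C$-divisible open neighbourhood. Clearly $\Delta(X\times Y)\subseteq\Delta(X)\times\Delta(Y)$. Since $Y$ is crowded, each point of $Y\setminus Y^{[1]}$ has a clopen neighbourhood homeomorphic to $C$. So $\Delta(Y)\subseteq Y^{[1]}$.

Fix a homeomorphism $h\colon X\to X\times Y$. If $\Delta(X)\subseteq X^{[\alpha]}$, then Lemma \ref{Leibniz}(ii) gives
\[ h\big(\Delta(X)\big)=\Delta(X\times Y)\subseteq X^{[\alpha]}\times Y^{[1]}\subseteq(X\times Y)^{[\alpha+1]}=h\big(X^{[\alpha+1]}\big). \]
By transfinite induction, $\Delta(X)\subseteq X^{[\alpha]}$ for every $\alpha$. Hence $\Delta(X)=\emptyset$ by Lemma \ref{Leibniz}(iii), and Lemma \ref{LocalGlobal} applies.
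\end{proof}

\begin{proposition}\label{Mutual}
Suppose that $X\approx Y\times Z_1$ and $Y\approx X\times Z_2$. Then $X\approx Y$ in each of the following cases:
\begin{enumerate}[label=(\roman*),font=\textup,noitemsep]
\item $Z_1$ and $Z_2$ have infinitely many isolated points;
\item all four spaces are nonempty, crowded, $\sigma$-compact and Polish.
\end{enumerate}
\end{proposition}

\begin{proof}
By symmetry, it is enough to prove that $X\approx X\oplus Y$. In case (i), we have $Z_1\approx Z_1\oplus1$ by Lemma \ref{Isolated}(i), and we multiply this relation by $Y$.

In case (ii), we have $Y\approx Y\times(Z_1\times Z_2)$, so $Y\approx C\times Y$ by Lemma \ref{Divisible}. By the Baire theorem, $Z_1$ has a nonempty compact open subset. This subset is homeomorphic to $C$, and hence $Z_1\approx Z_1\oplus C$. Multiplying by $Y$, we get $X\approx X\oplus(C\times Y)\approx X\oplus Y$.
\end{proof}

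In particular, no nontrivial group is representable by crowded $\sigma$-compact Polish spaces. So the two classes in Theorem \ref{Crowded} cannot be replaced by their intersection.

\begin{lemma}\label{Boolean}
If $X$ is a Boolean combination of closed sets $F_1,\dots,F_k\subseteq C$, then $X^{[k+1]}=\emptyset$.
\end{lemma}

\begin{proof}
Let $N_j$ be the set of points of $C$ belonging to at least $j$ of the sets $F_i$. We show by induction that $X^{[j]}\subseteq N_j$. This is trivial for $j=0$. Assume it for $j$ and let $x\in X^{[j]}\setminus N_{j+1}$. Choose a clopen neighbourhood $U$ of $x$ in $C$ which misses each $F_i$ not containing $x$. Every point of the compact set $U\cap N_j$ belongs to the same sets $F_i$ as $x$ does, so $U\cap N_j\subseteq X$. The set $U\cap X^{[j]}$ is closed in $X$ and contained in $U\cap N_j$, so it is compact. Thus $x\notin X^{[j+1]}$, which completes the induction. Finally, $N_{k+1}=\emptyset$.
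\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{Sharp}.}]
Clearly $X\neq\emptyset$. Since $X\approx X^n$, the number of isolated points of $X$ is zero, one or infinite. We have $X\approx X^2\times X^{n-2}$ and $X^2=X\times X$. As $X\not\approx X^2$, Proposition \ref{Mutual} excludes the first and the last possibility. So $X$ has exactly one isolated point.

Suppose that $X^{[j]}=\emptyset$ for some $j\in\omega$, and let $l$ be the largest number with $X^{[l]}\neq\emptyset$. By Lemma \ref{Leibniz}(i), $(X^n)^{[nl]}\neq\emptyset$. Hence $nl\leq l$, which means that $l=0$ and $X$ is locally compact. Removing the isolated point leaves a countable sum of copies of $C$. So $X$ is homeomorphic to $1$, to $1\oplus C$ or to $1\oplus(\omega\times C)$. Each of these spaces is homeomorphic to its square, a contradiction.

Therefore $X^{[j]}\neq\emptyset$ for every $j\in\omega$. By Lemma \ref{Boolean}, $X$ is not a finite Boolean combination of closed sets.
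\end{proof}

\end{document}
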